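\documentclass[12pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\dL}{\textsf{dL}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rs}{{}^*\mathbb{R}}
\newcommand{\Ar}{\mathcal{R}}
\newcommand{\Alg}{\mathcal{R}_{\mathrm{alg}}}
\newcommand{\run}{\rightsquigarrow}
\newcommand{\dom}{\,\&\,}
\newcommand{\ode}{x'=f(x)\dom q(x)}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\dia}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\FV}{FV}

\begin{document}
\title{An Invariant Extraction Theorem\\for Differential Dynamic Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
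\maketitle

\begin{abstract}
This article determines which safety properties of differential equations the uniform substitution calculus for \emph{differential dynamic logic} (\dL) proves when its only oracle is first-order arithmetic.
Every such proof yields an arithmetic invariant of the original differential equation, whatever use it makes of differential ghosts, differential cuts, loops, quantifiers, nested modalities, and uniform substitutions.
Once the calculus can check arithmetic invariants, this is an exact characterization of provability.
It extends to formulas with arbitrary quantifier alternation, such as stability, and holds for every expansion of the real field by smooth functions as the oracle.
One consequence is a converse to relative completeness: the calculus is complete for safety if and only if its oracle defines the integers.
Another is that, for polynomial differential equations without algebraic invariant sets, provability on compact domains coincides with robust safety.
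Boundedness of the Lotka--Volterra system is unprovable from real arithmetic, and the uniqueness and real induction axioms are independent.
The proofs rest on a new \emph{mean-value semantics}, in which the runs of a differential equation form a greatest fixpoint over an ultrapower of the reals.
\end{abstract}

\section{Introduction}

\emph{Differential dynamic logic} (\dL) is a logic for specifying and verifying hybrid systems.
Platzer's uniform substitution calculus \cite{P17} condenses its proof theory into a short list of formulas, six of which concern differential equations.
That calculus is complete relative to any differentially expressive logic, as were its predecessors relative to continuous and to discrete dynamics \cite{P12a}.
These oracles contain modalities and are highly undecidable, whereas a theorem prover has only real arithmetic at its disposal.
Relative completeness therefore leaves open what the axioms prove on their own.

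Subsequent work has established lower bounds on deductive power.
Platzer and Tan \cite{PT20} show that differential ghosts prove all algebraic invariants, and that all semialgebraic invariants are provable with additional axioms; see also \cite{PP26}.
Further completeness theorems cover open properties of compact initial value problems and robust properties \cite{PQ25,PQ26,AP26}.
Upper bounds are known for restricted proof rules, such as differential invariants without cuts or without ghosts \cite{P12b}.
We know of none for the whole calculus.
The difficulty is that a \dL\ proof need not resemble its conclusion.
It can add differential equations, remove others, quantify over their solutions, and place arbitrary modal formulas in evolution domains.
The set of reachable states is itself definable by such a formula.

The goal of this article is an upper bound that matches the lower bound.
For polynomial differential equations and real arithmetic, it takes the following form (Corollary~\ref{cor:safety}):
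\begin{center}
\emph{$A\to[x'=\theta\dom Q]B$ is provable iff it has a semialgebraic invariant.}
\end{center}
The direction from left to right is the new one.
It holds for the calculus of \cite{P17} and remains true after adding axioms for local existence, time reversal, composition, and all true semialgebraic invariants.
The last of these additions provides the direction from right to left.
The general result (Theorem~\ref{thm:main}) allows any formula in which differential equations occur only in positive box modalities, and it allows other arithmetics as the oracle.
It has three kinds of consequences.

\begin{enumerate}
\item \emph{Expressiveness is necessary.}
Since Cook \cite{Cook78}, relative completeness theorems have assumed an expressive oracle.
For \dL, the assumption cannot be weakened.
The calculus proves that following a vector field forward and then backward returns to the start iff the oracle already defines the flow.
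It is complete for safety iff the oracle defines $\Z$ (Theorem~\ref{thm:oracle}).
\item \emph{Provable safety is robust.}
Every safety property provable from real arithmetic survives small perturbations on the compact parts of each stratum of an invariant algebraic stratification.
Without algebraic invariant sets, provability and robustness coincide (Theorem~\ref{thm:robust}).
\item \emph{Incompleteness needs no G\"odel coding.}
Boundedness and stability of the Lotka--Volterra system are unprovable from real arithmetic.
No o-minimal oracle suffices for two harmonic oscillators.
The uniqueness and real induction axioms of \cite{PT20} are not derivable (Corollary~\ref{cor:indep}).
\end{enumerate}

The method is to keep only what the axioms know about a solution: it has mean-value witnesses, and it lifts along linear ghosts.
The greatest family of relations with these two properties is a semantics for which the whole calculus is sound.
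Its finite approximations are definable in arithmetic and, crucially, \emph{transitive}, so they yield invariants.
Over an ultrapower of the reals, the finite approximations converge to the fixpoint.

The closest precedent is the characterization of Floyd's method for discrete programs by nonstandard runs, due to Csirmaz \cite{Csi81} and Andr\'eka, N\'emeti, and Sain \cite{ANS82}.
That positive fixpoints close after $\omega$ steps in saturated structures is classical \cite{Bar75}.
Replacing differential equations by arithmetic relations is the relational abstraction of Sankaranarayanan and Tiwari \cite{ST11}; the present result says that the calculus cannot do better.
The geometric obstructions to invariants in the examples are known, in the linear case from \cite{AKOW20}.
What is new is that they obstruct all proofs.

Section~\ref{sec:dL} fixes the calculus, Section~\ref{sec:mv} introduces the mean-value semantics, Section~\ref{sec:extract} extracts invariants, and Section~\ref{sec:cons} draws the consequences.
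Proofs not given in the text are in Appendix~\ref{app}.

\section{Differential Dynamic Logic over an Arithmetic}\label{sec:dL}

This section recalls the calculus and makes its oracle a parameter.

\subsection{Syntax and Semantics}

\begin{definition}[Arithmetic]
An \emph{arithmetic} $\Ar$ is an expansion of the ordered field $\R$ with rational constants by countably many relations and smooth functions, such that the partial derivatives of these functions are given by terms.
A term or formula is \emph{arithmetic} if it belongs to the first-order language of $\Ar$.
In particular, it has no modalities, differentials, differential symbols, or uninterpreted symbols.
\emph{Definable} means defined by an arithmetic formula.
\end{definition}

The main case is the ordered field itself, written $\Alg$, whose terms are polynomials and whose definable sets are semialgebraic.
The real exponential field is another example.

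The formulas and hybrid programs of \dL\ over $\Ar$ are those of \cite{P17}, with the primitives of $\Ar$ as interpreted symbols:
\begin{align*}
\varphi&::=\theta\ge\eta\mid p(\theta_1,\dots,\theta_k)\mid C(\varphi)\mid\neg\varphi\mid\varphi\wedge\varphi\mid\forall x\,\varphi\mid\exists x\,\varphi\mid[\alpha]\varphi\mid\dia{\alpha}\varphi\\
\alpha&::=a\mid x:=\theta\mid{?\varphi}\mid x'=\theta\dom\varphi\mid\alpha\cup\alpha\mid\alpha;\alpha\mid\alpha^*
\end{align*}
Terms may contain differential symbols $x'$, differentials $(\theta)'$, and uninterpreted function symbols.
Predicate symbols $p$, quantifier symbols $C$, and program constants $a$ are uninterpreted as well.
In a differential equation, $x$ is a vector of distinct variables and $\theta$ a vector of terms without differentials or differential symbols.
The order of the equations is immaterial.
The program $x'=\theta\dom\psi$ follows a solution for any duration $r\ge0$ during which $\psi$ holds, and it leaves the final value of $\theta$ in $x'$.
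\emph{Valid} without qualification refers to this usual semantics over $\R$.

\begin{definition}[Invariant]
A differential equation $x'=\theta\dom Q$ is \emph{arithmetic} if $\theta$ and $Q$ are.
An \emph{invariant} of it is an arithmetic formula $I$ for which $I\to[x'=\theta\dom Q]I$ is valid.
Free variables other than $x$ are \emph{parameters}.
\end{definition}

\subsection{Axioms}

The calculus consists of the following.
\begin{itemize}
\item The axioms and rules of \cite{P17} for first-order logic, discrete programs, and differentials, together with equations for the differentials of the primitives of $\Ar$.
These include loop induction for arbitrary formulas and the congruence rules.
\item Uniform substitution for formulas (US) and for rules (USR), and variable renaming.
Admissibility is checked with the computable, syntactic sets of free and bound variables \cite[Section~2.4]{P17}.
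\item The oracle: all valid arithmetic formulas, where differential symbols may serve as variables.
\item The axioms in Fig.~\ref{fig:ode}, in every finite dimension.
\end{itemize}
\emph{Provable} means provable in this calculus.
Every unprovability result below thus applies to its subsystem from \cite{P17}.

\begin{figure}[tb]
\[
\begin{array}{ll}
\text{DW}&[\ode]q(x)\\[2pt]
\text{DC}&[\ode]r(x)\to{}\\
&\qquad\big([\ode]p(x)\leftrightarrow[\ode\wedge r(x)]p(x)\big)\\[2pt]
\text{DE}&[\ode]p(x,x')\leftrightarrow[\ode][x_i':=f_i(x)]p(x,x')\\[2pt]
\text{DI}&\big(q(x)\to[\ode](p(x))'\big)\to\big([\ode]p(x)\leftrightarrow[?q(x)]p(x)\big)\\[2pt]
\text{DG}&[\ode]p(x)\leftrightarrow\exists y\,[x'=f(x),y'=M(x)y+h(x)\dom q(x)]p(x)\\[2pt]
\text{DS}&[x'=v\dom q(x)]p(x)\leftrightarrow\forall t{\ge}0\,\big((\forall\,0{\le}s{\le}t\;q(x+vs))\to p(x+vt)\big)\\[4pt]
\hline\\[-9pt]
\text{Cont}&x=y\wedge f(x)\neq0\wedge g(x)>0\to\dia{x'=f(x)\dom g(x)>0}\,x\neq y\\[2pt]
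\text{DAdj}&\dia{\ode}\,x=y\leftrightarrow\dia{y'=-f(y)\dom q(y)}\,y=x\\[2pt]
\text{Seq}&[\ode]p(x)\leftrightarrow[\ode][\ode]p(x)\\[2pt]
\text{Inv}&I\to[x'=\theta\dom Q]I\qquad\text{for every invariant $I$ of an arithmetic $x'=\theta\dom Q$}
\end{array}
\]
\caption{The differential equation axioms of \cite{P17} (top) and additional axioms (bottom)}
\label{fig:ode}
\end{figure}

In DI, $p(x)$ stands for a comparison of terms in $x$, or for conjunctions and disjunctions of comparisons, and $(p(x))'$ is the conjunction of the differentiated comparisons.
In DG, $y$ is a vector and $M$ a matrix, and the variant with $\forall y$ is included.
In DS, $v$ is a vector of constant symbols.
Cont and DAdj are from \cite{PT20}.
For $\Alg$, the instances of Inv are decidable \cite{LZZ11} and derivable in the calculus of \cite{PT20}, so Inv is not a further undecidable oracle in that case.

\subsection{Abstractions}

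\begin{definition}[Positive formula]
\emph{Positive formulas} are built from arithmetic formulas by $\wedge,\vee,\forall,\exists$ and box modalities $[x'=\theta\dom Q]$ of arithmetic differential equations.
A \emph{safety formula} is a formula $A\to[x'=\theta\dom Q]B$ with $A,\theta,Q,B$ arithmetic.
\end{definition}

Safety formulas count as positive, by reading $A\to\varphi$ as $\neg A\vee\varphi$.
Arithmetic tests and assignments add nothing, because $[?A]\varphi$ is equivalent to $\neg A\vee\varphi$, and $[x:=\theta]\varphi$ to $\forall z\,(z\ne\theta\vee\forall x\,(x\neq z\vee\varphi))$ for fresh $z$.

\begin{definition}[Abstraction]
A \emph{transition invariant} of an arithmetic $x'=\theta\dom Q$ is an invariant $T(x_0,x)$, with fresh parameters $x_0$, for which $Q\to T(x,x)$ is valid.
An \emph{abstraction} of a positive formula results from replacing, from the inside out, each subformula $[x'=\theta\dom Q]B(x)$ by $\forall z\,(T(x,z)\to B(z))$, where $T$ is a transition invariant and $z$ is fresh.
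\end{definition}

Abstractions are arithmetic formulas.
It is easy to turn them into proofs.

\begin{lemma}[Proofs from invariants]\label{lem:easy}
If $I$ is an invariant of $x'=\theta\dom Q$, and $A\wedge Q\to I$ and $I\wedge Q\to B$ are valid arithmetic formulas, then $A\to[x'=\theta\dom Q]B$ is provable.
If $\varphi^\sharp$ is an abstraction of a positive formula $\varphi$, then $\varphi^\sharp\to\varphi$ is provable.
\end{lemma}

\section{Mean-Value Semantics}\label{sec:mv}

This section defines a second semantics for \dL\ and proves the calculus sound for it.
It works over the ultrapower $\Rs$ of $\R$ by a nonprincipal ultrafilter on $\mathbb{N}$, with the induced interpretation of the primitives of $\Ar$.

\subsection{Runs}

A \emph{term function} is a function $x\mapsto\theta(x,u)$ on $\Rs^n$, where $\theta$ is an arithmetic term and $u$ a tuple from $\Rs$.
Term functions are closed under composition and partial derivatives.
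A \emph{system} is a pair $S=(f,Q)$ of a vector field $f:\Rs^n\to\Rs^n$ whose components are term functions and an \emph{arbitrary} set $Q\subseteq\Rs^n$.
Arbitrary sets are needed because proofs may use any formula as an evolution domain.

A \emph{ghost extension} of $S$ is a system $\hat S=(\hat f,Q\times\Rs^m)$ with
\[\hat f(x,y)=(f(x),\,M(x)y+h(x)),\]
where the entries of $M$ and $h$ are term functions.
More generally, a vector field $g$ \emph{extends $f$ along} $\pi$ if $\pi$ selects $n$ distinct coordinates, in any order, and $\pi\circ g=f\circ\pi$.

A pair $(P,N)$ of subsets of $\Rs^n$ is \emph{certified for $f$} if there are an instance
\[I(x,u)\to[x'=\theta(x,u)\dom C(x,u)]I(x,u)\]
of Inv and values for $u$ in $\Rs$ at which $\theta$, $I$, and $C$ define $f$, $P$, and $N$, respectively.
Thus, a solution that leaves $P$ has to visit a point outside $N$.
The basic example is $P=\{g\ge0\}$ and $N=\{\nabla g\cdot f\ge0\}$, for which this is the mean-value theorem.

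\begin{definition}[Runs]\label{def:runs}
A \emph{family} $E$ assigns to every system $S=(f,Q)$ on $\Rs^n$ a binary relation $E_S$ on $\Rs^n$.
The family $\Phi(E)$ relates $a$ to $b$ in $S$ iff the following hold.
\begin{description}
\item[(Dom)] $a,b\in Q$.
\item[(Mean)] For every pair $(P,N)$ certified for $f$ with $a\in P$ and $b\notin P$, there is a $c\notin N$ with $a\mathrel{E_S}c$ and $c\mathrel{E_S}b$.
\item[(Lift)] For every ghost extension $\hat S$ of $S$ and every $y$, there are $z$ and $\tilde z$ with $(a,y)\mathrel{E_{\hat S}}(b,z)$ and $(a,\tilde z)\mathrel{E_{\hat S}}(b,y)$.
\end{description}
The family $\run$ of \emph{runs} is the greatest fixpoint of the monotone operator $\Phi$.
\end{definition}

By coinduction, every family $E$ with $E\subseteq\Phi(E)$ is contained in $\run$.
A run has no duration and no chosen trajectory.
It nevertheless shares several properties with solutions.
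An \emph{internal solution} of $x'=f(x)$ is an ultraproduct $\gamma:[0,r]\to\Rs^n$ of real solutions.

\begin{lemma}[Runs]\label{lem:runs}
Let $S=(f,Q)$ be a system.
\begin{enumerate}
\item\label{r:sol} If an internal solution $\gamma$ on $[0,r]$ takes all its values in $Q$, then $\gamma(0)\run_S\gamma(r)$. In particular, $a\run_Sa$ for all $a\in Q$.
\item\label{r:trans} $\run_S$ is transitive.
\item\label{r:proj} If $g$ extends $f$ along $\pi$ and $c\run_{(g,\pi^{-1}Q)}d$, then $\pi c\run_S\pi d$.
\item\label{r:mon} If $Q\subseteq\tilde Q$ and $a\run_Sb$, then $a\run_{(f,\tilde Q)}b$.
\item\label{r:cut} If $D$ contains all $c$ with $a\run_Sc$, then $a\run_Sb$ implies $a\run_{(f,Q\cap D)}b$.
\item\label{r:rev} $a\run_Sb$ iff $b\run_{(-f,Q)}a$.
\end{enumerate}
\end{lemma}

\begin{definition}[Mean-value semantics]
A \emph{state} $\nu$ maps all variables, including differential symbols, to $\Rs$.
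An \emph{interpretation} assigns term functions to function symbols.
It assigns arbitrary relations on $\Rs$ to predicate symbols, arbitrary relations on states to program constants, and arbitrary operators on sets of states to quantifier symbols.

For $x'=\theta\dom\psi$ and a state $\nu$, let $f(a)$ be the value of $\theta$ after changing $x$ to $a$ in $\nu$.
Let $\nu[a]$ be $\nu$ with $x$ changed to $a$ and $x'$ to $f(a)$, and let $Q$ be the set of all $a$ for which $\psi$ is true in $\nu[a]$.
The differential equation leads from $\nu$ exactly to the states $\nu[b]$ with $\nu(x)\run_{(f,Q)}b$.

All other constructs are interpreted as in \cite{P17}.
In particular, $(\theta)'$ has the value $\sum_x\nu(x')\,\partial\theta/\partial x$, and $\alpha^*$ denotes the ordinary reflexive transitive closure.
A formula is \emph{mean-value valid} if it is true in all states of all interpretations.
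\end{definition}

\subsection{Soundness}

The transitions of a differential equation depend on its syntax only through the system $(f,Q)$.
This is why uniform substitution carries over.

\begin{lemma}[Uniform substitution]\label{lem:us}
In the mean-value semantics, US and renaming are sound, and USR preserves local soundness.
\end{lemma}

\begin{theorem}[Mean-value soundness]\label{thm:sound}
Every provable formula is mean-value valid.
\end{theorem}
\begin{proof}
The axioms and rules for quantifiers, discrete programs, and congruence hold in every relational semantics in which $\alpha^*$ is the reflexive transitive closure.
Valid arithmetic formulas and the axioms for differentials hold by \L o\'s's theorem.
By Lemma~\ref{lem:us}, it remains to check Fig.~\ref{fig:ode}.
Fix an interpretation and a state $\nu$.
Let $a=\nu(x)$, let $S=(f,Q)$ be the system of the axiom, and let $W=\{b:a\run_Sb\}$.
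\begin{description}
\item[DW] $W\subseteq Q$ by (Dom).

\item[DC] If $W$ is contained in the set $D$ denoted by $r$, then $S$ and $(f,Q\cap D)$ have the same runs from $a$, by Lemma~\ref{lem:runs}(\ref{r:mon},\ref{r:cut}).

\item[DE] The assignment $x_i':=f_i(x)$ does not change a state of the form $\nu[b]$.

\item[DI] If $a\notin Q$, then $W=\emptyset$ and both sides of the equivalence are true.
Otherwise $a\in W$, which gives the direction from left to right.
For the other direction, let $P$ be the set denoted by $p(x)$, and let $N$ be the set of all $c$ for which $(p(x))'$ is true in $\nu[c]$.
The pair $(P,N)$ is certified by the soundness of DI over $\R$.
The hypothesis of DI says that $W\subseteq N$.
If $a\in P$, then (Mean) excludes every $b\in W\setminus P$.

\item[DG] Let $\hat S$ be the ghost extension in the axiom.
For every $y$, the set $\{d:(a,y)\run_{\hat S}d\}$ projects onto a superset of $W$ by (Lift) and onto a subset of $W$ by Lemma~\ref{lem:runs}(\ref{r:proj}).
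This proves both variants.

\item[DS] Here $f$ is a constant $v$.
If the segment from $a$ to $a+vt$ lies in $Q$, then $a+vt\in W$ by Lemma~\ref{lem:runs}(\ref{r:sol}).
Conversely, let $b\in W$.
The pair $(\{a+vt:t\ge0\},\Rs^n)$ is certified, so $b=a+vt$ for some $t\ge0$.
We have $a\in Q$, which finishes the case $v=0$.
For $v\neq0$ and $0<s\le t$, the pair
\[\big(\{a+vr:0\le r<s\},\ \Rs^n\setminus\{a+vs\}\big)\]
is certified.
So (Mean) gives $a+vs\in W\subseteq Q$, and the whole segment lies in $Q$.

\item[Cont] A sufficiently short internal solution is a run by Lemma~\ref{lem:runs}(\ref{r:sol}).

\item[DAdj] This is Lemma~\ref{lem:runs}(\ref{r:rev}).

\item[Seq] The relation $\run_S$ is transitive and is reflexive on $Q$.

\item[Inv] If $P$ is the set denoted by $I$, then $(P,Q)$ is certified.
A run from $P$ to its complement would, by (Mean), give a point of $W\setminus Q$.\qedhere
\end{description}
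\end{proof}

\begin{remark}
The theorem, and with it all unprovability results below, survives adding any rule that is sound for this semantics.
An example is the infinitary rule that infers $\varphi\to[\alpha^*]\psi$ from all formulas $\varphi\to[\alpha^n]\psi$.
\end{remark}

\section{Invariant Extraction}\label{sec:extract}

Runs are defined by quantifying over all invariants and all ghosts.
This section bounds these quantifiers, which produces transition invariants.

\subsection{Approximation Lemmas}

For each dimension $n$, fix an enumeration of the instances of Inv with $n$ differential equations.
Also fix an enumeration of the pairs of a square matrix and a matching vector of arithmetic terms, in $n$ variables and any parameters.
Let $\Phi_k$ be $\Phi$ with (Mean) restricted to pairs certified by the first $k$ instances, and with (Lift) restricted to ghost extensions given by the first $k$ pairs.
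In both cases the parameters still range over all of $\Rs$.
Define families $\to^k$ by
\[
{\to^0_{(f,Q)}}=Q\times Q\qquad\text{and}\qquad{\to^{k+1}}=\Phi_{k+1}(\to^k).
\]
By induction and monotonicity, ${\to^k}\supseteq{\to^{k+1}}\supseteq{\run}$ for all $k$.

\begin{lemma}[Transitivity]\label{lem:trans}
Every relation $\to^k_S$ is transitive.
\end{lemma}

\begin{lemma}[Definability]\label{lem:def}
For every arithmetic $x'=\theta(x,u)\dom Q(x,u)$ and every $k$, there is an arithmetic formula $T_k(x_0,x,u)$ that defines $\to^k$ for the system $(\theta(\cdot,u),Q(\cdot,u))$, for all $u$ from $\Rs$.
Over $\R$, the formula $T_k$ is a transition invariant of the differential equation.
\end{lemma}

The invariance of $T_k$ is where transitivity matters.
A real solution is a run, so appending it to a pair in $\to^k$ gives a pair in $\to^k$ again, with the \emph{same} $k$.

\begin{lemma}[Convergence]\label{lem:conv}
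If $S=(f,Q)$ and $Q$ is definable with parameters from $\Rs$, then $\run_S$ is the intersection of the relations $\to^k_S$.
\end{lemma}

Lemma~\ref{lem:conv} is needed only for the evolution domains in the conclusion of a proof.
The arbitrary domains inside the proof are taken care of by Theorem~\ref{thm:sound}.

\subsection{Exact Characterization of Provability}

\begin{theorem}[Invariant extraction]\label{thm:main}
For every arithmetic $\Ar$ and every positive formula $\varphi$, the following are equivalent:
\begin{enumerate}
\item $\varphi$ is provable.
\item $\varphi$ is mean-value valid.
\item Some abstraction of $\varphi$ is valid.
\end{enumerate}
\end{theorem}
\begin{proof}
The first statement implies the second by Theorem~\ref{thm:sound}, and the third implies the first by Lemma~\ref{lem:easy}.
To show that the second implies the third, let $\varphi_k$ be the abstraction of $\varphi$ that uses $T_k$ for every differential equation.
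Write $\sem{\cdot}$ for truth sets in the mean-value semantics, restricted to the finitely many variables involved.
Since the $T_k$ decrease and occur only negatively, the sets $\sem{\varphi_k}$ increase.
We prove by induction on $\varphi$ that
\begin{equation}\label{eq:union}
\sem{\varphi}=\bigcup_k\sem{\varphi_k}.
\end{equation}
Arithmetic formulas, $\vee$, and $\exists$ are immediate, and $\wedge$ follows because the unions are increasing.
For $\forall y\,\psi$, fix the other variables.
If the increasing definable sets $\{y:\psi_k\}$ cover $\Rs$, then one of them does, by saturation (Lemma~\ref{lem:sat}).
The converse is clear.

For $[x'=\theta\dom Q]\psi$, fix the initial value $a$ of $x$ and the other variables.
By Lemma~\ref{lem:conv} and the induction hypothesis, the formula is true iff the increasing definable sets
\[\{b:\neg T_k(a,b)\vee\psi_k(b)\}\]
cover $\Rs^n$.
By saturation, this holds iff one of them is all of $\Rs^n$, which is what the $k$th abstraction asserts.
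This proves \eqref{eq:union}.

If $\varphi$ is mean-value valid, then \eqref{eq:union} and saturation give a $k$ for which $\varphi_k$ is true everywhere over $\Rs$.
As $\varphi_k$ is arithmetic, it is valid over $\R$.
\end{proof}

\begin{corollary}[Safety]\label{cor:safety}
A safety formula $A\to[x'=\theta\dom Q]B$ is provable iff $x'=\theta\dom Q$ has an invariant $I$ for which $A\wedge Q\to I$ and $I\wedge Q\to B$ are valid.
\end{corollary}
\begin{proof}
One direction is Lemma~\ref{lem:easy}.
For the other, Theorem~\ref{thm:main} gives a transition invariant $T$ for which $A(x)\to\forall z\,(T(x,z)\to B(z))$ is valid.
Take $I\equiv\exists x_0\,(A(x_0)\wedge T(x_0,x))$.
\end{proof}

The corollary extends to hybrid programs one path at a time.
A \emph{path} of $\alpha$ is a sequence of atomic programs in the regular language denoted by $\alpha$.

\begin{corollary}[Hybrid programs]\label{cor:hp}
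Let $A\to[\alpha]B$ be provable, where $A$, $B$, and the assignments, tests, and differential equations of $\alpha$ are arithmetic, and $\alpha$ has no program constants.
Then every path $\gamma_1;\dots;\gamma_m$ of $\alpha$ has arithmetic formulas $A=A_0,A_1,\dots,A_m$ such that all $A_{i-1}\to[\gamma_i]A_i$ and $A_m\to B$ are valid, and $A_i$ is an invariant of $\gamma_i$ whenever $\gamma_i$ is a differential equation.
\end{corollary}
\begin{proof}
The formula $A\to[\gamma_1]\dots[\gamma_m]B$ is mean-value valid and is equivalent to a positive formula.
Theorem~\ref{thm:main} supplies transition invariants that make it valid.
Let $A_i$ be the image of $A_{i-1}$ under the assignment, test, or transition invariant at position $i$.
\end{proof}

\section{Consequences}\label{sec:cons}

Theorem~\ref{thm:main} turns questions about all proofs into questions about definable sets.

\subsection{Example Formulas}

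\begin{example}[Lotka--Volterra]\label{ex:lv}
Over $\Alg$, the following valid formula is not provable:
\[
x=2\wedge y=1\to\exists m\,[x'=x(1-y),\,y'=y(x-1)]\,x\le m .
\]
Let $\Omega$ be the open positive quadrant without the equilibrium $(1,1)$.
The first integral $H=x+y-\ln(xy)$ is an open map from $\Omega$ onto $(2,\infty)$, and each of its level curves is one periodic orbit.
No level curve $H=h$ is contained in a semialgebraic set of dimension one.
Otherwise, so would be its image under $(u,v)=(x+y,xy)$, which contains an arc of the transcendental curve $v=e^{u-h}$.

Let $I$ be a semialgebraic set that is closed under the forward flow.
Then $I\cap\Omega$ is a union of level curves.
If it is neither empty nor $\Omega$, then a whole level curve lies in the boundary of $I$, which has dimension at most one.
So $I$ contains $\Omega$ or is disjoint from it.
A valid abstraction of the formula would give such a set, namely $\{b:T((2,1),b)\}$, that meets $\Omega$ and on which $x$ is bounded.
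This is impossible.
The same argument, from an initial point near $(1,1)$, shows that Lyapunov stability of $(1,1)$ is not provable.
\end{example}

\begin{example}[Two oscillators]\label{ex:osc}
Over no o-minimal arithmetic is the following formula provable:
\begin{multline*}
x_1=1\wedge y_1=0\wedge x_2=1\wedge y_2=0\to{}\\
[x_1'=-y_1,\,y_1'=x_1,\,x_2'=-2y_2,\,y_2'=x_2]\;x_1+x_2>-2 .
\end{multline*}
It is valid, because $x_1=\cos t$ and $x_2=\cos\sqrt2\,t$ are never both $-1$.
An invariant as in Corollary~\ref{cor:safety} contains the forward orbit of $(1,0,1,0)$ and misses the backward orbit of $(-1,0,-1,0)$.
Both orbits are dense in the torus $x_1^2+y_1^2=x_2^2+2y_2^2=1$.
By cell decomposition \cite{vdD98}, no set definable in an o-minimal structure is both dense and codense in it.
\end{example}

\subsection{Necessity of Expressiveness}

Let $f$ be a vector field given by arithmetic terms in $x$ whose solutions exist for all real times, and let $F_s$ be its flow.
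Consider the safety formula
\[
\mathrm{Ret}_f\ \equiv\ t=0\wedge x=z\to[t'=1,\,x'=\lambda(1-2t)f(x)\dom t\le1]\,(t=1\to x=z).
\]
It is valid, because its solution $x(t)=F_{\lambda(t-t^2)}(z)$ moves along an orbit of $f$ and then retraces it.

\begin{theorem}[Necessity of expressiveness]\label{thm:oracle}
Let $\Ar$ be any arithmetic.
\begin{enumerate}
\item $\mathrm{Ret}_f$ is provable iff the flow $(s,z)\mapsto F_s(z)$ is definable in $\Ar$.
\item All valid safety formulas are provable iff $\Z$ is definable in $\Ar$.
\end{enumerate}
\end{theorem}
\begin{proof}
If the flow is definable, then $x=F_{\lambda(t-t^2)}(z)$ is an invariant, and Corollary~\ref{cor:safety} gives a proof.
Conversely, let $I(t,x,z,\lambda)$ be an invariant from Corollary~\ref{cor:safety}.
It is true at $t=\frac12$ and $x=F_{\lambda/4}(z)$, because that state is reachable.
From any other $x$ at $t=\frac12$, the solution arrives at $F_{-\lambda/4}(x)\neq z$ at $t=1$, so $I$ is false there.
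Hence $I(\frac12,x,z,4s)$ defines $x=F_s(z)$.

If all valid safety formulas are provable, then the first part for $f(x_1,x_2)=(-x_2,x_1)$ shows that $\sin$ is definable, and so is $\Z$.
Conversely, $(\R,+,\cdot,\Z)$ interprets second-order arithmetic.
So continuous functions on compact intervals have real codes with a definable evaluation map.
If $\Ar$ defines $\Z$, it can therefore quantify over solutions and define the set of states reachable from $A$ within $Q$.
For a valid safety formula, this set is the invariant required by Corollary~\ref{cor:safety}.
\end{proof}

Thus, real arithmetic does not suffice even for $\mathrm{Ret}_f$ with the scalar field $f(x)=x$, a linear equation on a bounded time interval.
The failure also separates the calculus from two further axioms of \cite{PT20}:
\[
\begin{array}{ll}
\text{Uniq}&\dia{\ode}p(x)\wedge\dia{x'=f(x)\dom r(x)}p(x)\\
&\qquad\to\dia{\ode\wedge r(x)}p(x)\\[3pt]
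\text{RI}&[x'=f(x)]p(x)\leftrightarrow\forall y\,[x'=f(x)\dom p(x)\vee x=y]\\
&\qquad\big(x=y\to p(x)\wedge\dia{x'=f(x)\dom p(x)\vee x=y}\,x\neq y\big)
\end{array}
\]

\begin{corollary}[Independence]\label{cor:indep}
Neither Uniq nor RI is provable over $\Alg$, already in dimension two.
\end{corollary}

These two axioms were introduced to prove semialgebraic invariants.
By the corollary, they do not follow from the other axioms together with all such invariants.

\subsection{Robustness}

Now let $\Ar=\Alg$, and consider safety formulas $A\to[x'=f(x)\dom Q]B$ whose only free variables are $x\in\R^n$.
Formulas are identified with the sets they define.
Robustness is expressed with chains in the sense of Conley \cite{Con78}.

\begin{definition}[Chain]
Let $K$ be compact.
An \emph{$\varepsilon$-chain near $K$} is a sequence $\gamma_0,\dots,\gamma_m$ of real solutions of $x'=f(x)$ that stay within distance $\varepsilon$ of $K$.
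The solutions $\gamma_j$ with $j<m$ have duration $1$ and satisfy $|\gamma_{j+1}(0)-\gamma_j(1)|\le\varepsilon$, and $\gamma_m$ has duration at most $1$.
For compact $A_0,U_0\subseteq K$, the set $U_0$ is \emph{chain reachable from $A_0$ in $K$} if, for every $\varepsilon>0$, some $\varepsilon$-chain near $K$ starts within $\varepsilon$ of $A_0$ and ends within $\varepsilon$ of $U_0$.
\end{definition}

\begin{theorem}[Provability and robustness]\label{thm:robust}
Let $\varphi\equiv A\to[x'=f(x)\dom Q]B$.
\begin{enumerate}
\item If $\varphi$ is provable, then there are algebraic sets $\R^n=Z_0\supseteq Z_1\supseteq\dots\supseteq Z_{n+1}=\emptyset$ with the following properties.
Each $Z_i$ is a union of trajectories and has dimension at most $n-i$.
For every $i$ and every compact $K\subseteq Q\cap(Z_i\setminus Z_{i+1})$, no compact subset of $K\setminus B$ is chain reachable in $K$ from a compact subset of $K\cap A$.
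\item Let $Q$ be compact, $A$ closed, and $B$ open.
Assume that no trajectory through $Q$ lies in a proper algebraic subset of $\R^n$.
Then $\varphi$ is provable iff $Q\setminus B$ is not chain reachable from $A\cap Q$ in $Q$.
\end{enumerate}
\end{theorem}

That robust safety yields invariants, and proofs, is known in several forms \cite{Rat18,PQ26}; the appendix includes a short argument for the form needed here.
The new direction is that the calculus proves nothing else unless the differential equation has algebraic structure to exploit.

\section{Conclusions}

For safety and stability of differential equations, the calculus studied here is exactly as strong as the method of arithmetic invariants.
Ghosts, cuts, loops, and modal lemmas help to establish that an invariant holds, but they cannot replace an invariant that the arithmetic does not define.
This identifies the contribution of the oracle to relative completeness, and it gives a geometric way to show that a proof search cannot succeed.

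The characterization has definite limits.
Its positive direction uses Inv, so for the axioms of \cite{P17} alone it is an upper bound.
It does not cover calculi with Uniq, with RI for arbitrary formulas, or with a convergence axiom for loops, since these fail in the mean-value semantics.
For convergence, this is because $\dia{(x:=x-1)^*}\,x<0$ is false at infinite $x$.
Nor does it cover admissibility checks that use the uncomputable semantic sets of free variables, which amount to another oracle.
The results show that some addition of this kind, or a richer arithmetic, is required already for textbook systems.

\appendix
\section{Proofs}\label{app}

The proofs use \L o\'s's theorem and the following classical results.

\begin{lemma}[Saturation {\cite[Section~6.1]{CK90}}]\label{lem:sat}
A decreasing sequence of nonempty subsets of $\Rs^n$ that are definable with parameters has nonempty intersection.
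Equivalently, if an increasing sequence of such sets covers $\Rs^n$, then one of its members does.
\end{lemma}

\begin{lemma}[Dimension {\cite[Section~2.8]{BCR98}}]\label{lem:dim}
A nonempty semialgebraic set $X$ has the same dimension as its Zariski closure, and $\dim(\overline X\setminus X)<\dim X$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:easy}]
The formula $J\equiv\neg Q\vee I$ is an invariant, since every solution within $Q$ starts in $Q$.
Both $A\to J$ and $J\wedge Q\to B$ are valid.
Combine the instance of Inv for $J$ with DW, using the modal rule G and axiom K of \cite{P17}.

For the second claim, let $T$ be a transition invariant.
Apply the first claim to
\[
A\equiv\forall z\,(T(x,z)\to B(z))\quad\text{and}\quad I\equiv\exists x_0\,\big(T(x_0,x)\wedge\forall z\,(T(x_0,z)\to B(z))\big).
\]
This proves $\forall z\,(T(x,z)\to B(z))\to[x'=\theta\dom Q]B$.
Induction on $\varphi$ completes the proof, since $\wedge,\vee,\forall,\exists$, and box modalities are provably monotone.
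\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:runs}]
Each part exhibits a family $E$ with $E\subseteq\Phi(E)$.
Where (Dom) is not mentioned, it is immediate.

(\ref{r:sol})
Let $E_S$ consist of the endpoint pairs of internal solutions within $Q$.
Let $\gamma$ lead from $P$ to its complement, where $(P,N)$ is certified.
By \L o\'s's theorem and the validity of the instance of Inv, $\gamma(s)\notin N$ for some $s\in[0,r]$.
Splitting $\gamma$ at $s$ gives (Mean).
A linear differential equation with continuous coefficients on a compact interval has a solution on the whole interval for any value prescribed at either end.
By \L o\'s's theorem, this gives (Lift).

(\ref{r:trans})
Let $E_S$ be the transitive closure of $\run_S$, and consider $a_0\run_S\dots\run_Sa_m$.
If $a_0\in P$ and $a_m\notin P$, then $a_i\in P$ and $a_{i+1}\notin P$ for some $i$.
A witness $c$ of (Mean) for this step satisfies $a_0\mathrel{E_S}c\mathrel{E_S}a_m$.
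For (Lift), lift the steps one after another, starting from the appropriate end.

(\ref{r:proj})
First, if $(P,N)$ is certified for $f$ and $g$ extends $f$ along $\pi$, then $(\pi^{-1}P,\pi^{-1}N)$ is certified for $g$.
Indeed, let $I,\theta,C$ with parameters $u$ certify $(P,N)$, and let $g=\eta(\cdot,v)$.
Then
\[
I(\pi z,u)\wedge\forall w\;\pi\eta(w,v)=\theta(\pi w,u)
\]
is an invariant of $z'=\eta(z,v)\dom C(\pi z,u)$.
The reason is that its second conjunct is constant along solutions and ensures that $\pi$ maps solutions to solutions.
That conjunct is true at the given values of $u$ and $v$.

Now let $E_{(f,Q)}$ consist of all $(\pi c,\pi d)$ with $c\run_{(g,\pi^{-1}Q)}d$, for any $g$ that extends $f$ along any $\pi$.
For (Mean), take a witness for $(\pi^{-1}P,\pi^{-1}N)$ and apply $\pi$.
For (Lift), let $\hat f$ be given by $M$ and $h$.
Then $M\circ\pi$ and $h\circ\pi$ give a ghost extension $\hat g$ of $g$, which extends $\hat f$ along $\pi\times\mathrm{id}$.
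Lift $(c,d)$ to $\hat g$ and apply $\pi\times\mathrm{id}$.

(\ref{r:mon})
Let $E_{(f,\tilde Q)}$ be the union of the relations $\run_{(f,Q)}$ over all $Q\subseteq\tilde Q$.
The witnesses for $(f,Q)$ serve for $(f,\tilde Q)$.

(\ref{r:cut})
For each $g$ that extends $f$ along some $\pi$, put into $E_{(g,\pi^{-1}(Q\cap D))}$ all pairs $(c,d)$ with
\[
a\run_S\pi c\qquad\text{and}\qquad c\run_{(g,\pi^{-1}Q)}d .
\]
Parts (\ref{r:trans}) and (\ref{r:proj}) give $a\run_S\pi d$.
So $\pi c,\pi d\in Q\cap D$, which is (Dom).
If $e$ is a witness of (Mean) between $c$ and $d$, then $a\run_S\pi e$ for the same reason.
So $(c,e)$ and $(e,d)$ belong to $E$.
A ghost extension of $g$ still extends $f$, along the composite projection, and lifting $c$ does not change its image under that projection.
So the lifted pairs belong to $E$, which is (Lift).
Finally, if $a\run_Sb$, then $a\run_Sa$ by (\ref{r:sol}), and $(a,b)$ belongs to $E$ with $g=f$ and $\pi=\mathrm{id}$.

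(\ref{r:rev})
Let $E_{(f,Q)}$ be the converse of $\run_{(-f,Q)}$.
By reversing time, $I$ is an invariant of $x'=\theta\dom C$ iff $\neg I$ is an invariant of $x'=-\theta\dom C$.
So $(P,N)$ is certified for $f$ iff $(\Rs^n\setminus P,N)$ is certified for $-f$, which gives (Mean).
The ghost extensions of $-f$ are the negatives of those of $f$, and (Lift) is symmetric in the two endpoints.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:us}]
The soundness of US and USR in \cite[Sections~2.4 and~3]{P17} rests on three statements proved by structural induction: bound effect, coincidence for the syntactic free variables, and the substitution lemmas for adjoint interpretations.
Only the cases of terms and of differential equations are affected by the change of semantics.

By induction, the value of a term $\theta$ is a term function of the values of the variables in $\FV(\theta)$ and of its function symbols of arity $0$.
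This gives coincidence for terms.
It also shows that the adjoint interpretation of a function symbol $f$ under a substitution $\sigma$ at a state $\nu$ is a term function.
That adjoint maps $d$ to the value of $\sigma f(\cdot)$ at $\nu$, with the placeholder interpreted as $d$.
So interpretations are closed under adjoints.
The case of differentials in the substitution lemma is unchanged, since admissibility makes the adjoint independent of the state there.

Now consider $x'=\theta\dom\psi$.
Its transitions change only $x$ and $x'$, which is bound effect.
For coincidence, let two interpretations agree on its symbols, and let two states agree on a set $V\supseteq\{x\}\cup\FV(\theta)\cup\FV(\psi)$.
By the induction hypothesis, they determine the same system $(f,Q)$ and the same initial point.
So they have the same runs, and corresponding final states agree on $V\cup\{x,x'\}$.

For substitution, let $\sigma$ be $\{x,x'\}$-admissible for $\theta$ and $\psi$.
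Then the adjoint at $\nu$ agrees on the symbols of $\theta$ and $\psi$ with the adjoint at any state that differs from $\nu$ only in $x$ and $x'$.
By the induction hypothesis, the system of $x'=\sigma\theta\dom\sigma\psi$ at $\nu$ equals the system of $x'=\theta\dom\psi$ at $\nu$ in the adjoint interpretation.
So their transitions from $\nu$ are the same.

Finally, the semantics is invariant under permuting variable names and, by Lemma~\ref{lem:runs}(\ref{r:proj}), under reordering equations.
Together with coincidence, this justifies renaming.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trans}]
Use induction on $k$, for all systems at once.
The case $k=0$ is clear.
Let $a\to^{k+1}_Se\to^{k+1}_Sb$, and note that both steps also belong to $\to^k_S$.
Let $(P,N)$ be certified by one of the first $k+1$ instances, with $a\in P$ and $b\notin P$.
If $e\notin P$, then there is a $c\notin N$ with $a\to^k_Sc\to^k_Se$, and $c\to^k_Sb$ by the induction hypothesis.
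If $e\in P$, then there is a $c\notin N$ with $e\to^k_Sc\to^k_Sb$, and $a\to^k_Sc$ by the induction hypothesis.
For (Lift), lift the two steps in succession and use the transitivity of $\to^k_{\hat S}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:def}]
Use induction on $k$, for all arithmetic differential equations at once.
Take $T_0\equiv Q(x_0,u)\wedge Q(x,u)$, which also expresses (Dom).
An instance $I\to[x'=\eta\dom C]I$ of Inv with parameters $v$ contributes to $T_{k+1}$ the conjunct
\begin{multline*}
\forall v\,\Big(\big(\forall w\;\eta(w,v)=\theta(w,u)\big)\wedge I(x_0,v)\wedge\neg I(x,v)\\
\to\exists c\,\big(\neg C(c,v)\wedge T_k(x_0,c,u)\wedge T_k(c,x,u)\big)\Big).
\end{multline*}
A pair of ghost terms with parameters $v$ gives an arithmetic differential equation with parameters $u,v$.
If $\hat T_k$ is its formula from the induction hypothesis, the pair contributes
\[
\forall v\,\forall y\,\exists z\,\exists\tilde z\,\big(\hat T_k((x_0,y),(x,z),u,v)\wedge\hat T_k((x_0,\tilde z),(x,y),u,v)\big).
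\]
There are finitely many conjuncts, so $T_{k+1}$ is arithmetic.

The formula $T_k$ has the same truth value at real arguments in $\R$ and in $\Rs$.
Since $\to^k$ contains $\run$, Lemma~\ref{lem:runs}(\ref{r:sol}) shows that $Q\to T_k(x,x,u)$ is valid.
Let $T_k(a,b,u)$ hold for real $a,b,u$, and let a real solution lead from $b$ to $c$ within $Q$.
Its ultrapower is an internal solution within the domain, so $b\run c$ and hence $b\to^kc$.
Lemma~\ref{lem:trans} gives $T_k(a,c,u)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conv}]
Let $E_S=\bigcap_k{\to^k_S}$ for systems whose domain is definable with parameters, and let $E_S=\emptyset$ for all others.
It suffices to show $E\subseteq\Phi(E)$.
Let $a\mathrel{E_S}b$, and let $(P,N)$ be certified by the $j$th instance, with $a\in P$ and $b\notin P$.
For $k\ge j$, the sets
\[\{c\notin N:a\to^k_Sc\to^k_Sb\}\]
are nonempty, decreasing, and definable with parameters by Lemma~\ref{lem:def}.
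By Lemma~\ref{lem:sat}, they have a common point, which witnesses (Mean).
A ghost extension $\hat S$ again has a definable domain.
The same argument, applied to the sets $\{z:(a,y)\to^k_{\hat S}(b,z)\}$ and $\{\tilde z:(a,\tilde z)\to^k_{\hat S}(b,y)\}$ for large $k$, gives (Lift).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:indep}]
Consider the safety formula
\[
t=0\wedge x=z\to[t'=1,\,x'=\lambda(1-2t)x\dom\neg(t=1\wedge x=z)]\,t\neq1 .
\]
As in the proof of Theorem~\ref{thm:oracle}, an invariant for it would define $x=e^{\lambda/4}z$ at $t=\frac12$, which is not semialgebraic.
By Corollary~\ref{cor:safety} and Theorem~\ref{thm:main}, the formula is not mean-value valid.
So there are $\lambda,z\in\Rs$ for which its planar vector field $f$ has a run from $a=(0,z)$ to some $b=(1,w)$ within the domain $Q=\Rs^2\setminus\{(1,z)\}$.
Let
\[\Gamma=\{(t,ze^{\lambda(t-t^2)}):t\in\Rs,\ t\ge0\}\]
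be the internal forward trajectory of $a$.

For Uniq, interpret $q$ by $Q$, $r$ by $\Gamma$, and $p$ by $\{t=1\}$.
Both diamonds in its hypothesis are true at $a$.
Its conclusion is false, because $Q\cap\Gamma$ has no point with $t=1$.

For RI, interpret $p$ by $\Gamma$.
Its left side is false at $a$, by Lemma~\ref{lem:runs}(\ref{r:mon}) and $b\notin\Gamma$.
To see that its right side is true, let $a\run_{(f,\Gamma\cup\{y\})}y$.
Suppose $y\notin\Gamma$.
Since $\Gamma$ is an ultraproduct of closed sets, some closed ball around $y$ of radius $\rho>0$ misses $\Gamma$.
The pair $(\{c:|c-y|>\rho\},\{c:|c-y|\neq\rho\})$ is certified by continuity of solutions.
So (Mean) gives a point of $\Gamma\cup\{y\}$ at distance $\rho$ from $y$, a contradiction.
Thus $y\in\Gamma$, and following $\Gamma$ gives a run from $y$ to a different point.
By Theorem~\ref{thm:sound}, neither axiom is provable.
\end{proof}

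\begin{proof}[Proof of Theorem~\ref{thm:robust}]
\emph{Part 1.}
Let $I$ be an invariant from Corollary~\ref{cor:safety}.
Given $Z_i$, put
\[D_i=\overline{Z_i\cap I}\,\cap\,\overline{Z_i\setminus I}.\]
By Lemma~\ref{lem:dim}, the Zariski closure of $D_i$ is empty or has smaller dimension than $Z_i$.
Write it as the zero set of a polynomial $p_i$.
Let $Z_{i+1}$ be the algebraic set of points in $Z_i$ at which $p_i$ and all its Lie derivatives vanish.
Since solutions are analytic, $Z_{i+1}$ is the union of those trajectories in $Z_i$ on which $p_i$ vanishes identically.
Every other trajectory in $Z_i$ meets $D_i$ only at isolated times.

Let $K\subseteq Q\cap(Z_i\setminus Z_{i+1})$, $A_0\subseteq K\cap A$, and $U_0\subseteq K\setminus B$ be compact.
Then $A_0\subseteq I$ and $U_0\cap I=\emptyset$, and a solution in $K$ stays in $I$ once it is in $I$.
Let $d(x,X)=\min(1,\dist(x,X))$.
The solutions $\sigma:[0,1]\to K$ form a compact set in the uniform topology.
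On it, the continuous function
\[
\sigma\mapsto\max_s\,\max\{d(\sigma(s),Z_i\cap I),\ d(\sigma(s),Z_i\setminus I)\}
\]
is positive, because no such $\sigma$ lies in $D_i$.
Let $\delta>0$ be a lower bound for it.
Then every such solution that lies in $I$ has a point at distance at least $\delta$ from $Z_i\setminus I$.
Define the closed set $H=\{x:d(x,Z_i\setminus I)\ge\delta/2\}$, and note that $H\cap K\subseteq I$.

We claim the following for all sufficiently small $\varepsilon$ and any two consecutive segments $\gamma_j,\gamma_{j+1}$ of duration $1$ in an $\varepsilon$-chain near $K$.
If $\gamma_j$ meets $H$ or starts within $\varepsilon$ of $A_0$, then $\gamma_{j+1}$ meets $H$.
Otherwise, take counterexamples with $\varepsilon\to0$.
By Arzel\`a--Ascoli, a subsequence converges uniformly to a solution $\sigma:[0,2]\to K$ that meets $I$ during $[0,1]$.
Then $\sigma$ lies in $I$ during $[1,2]$, where it has a point at distance at least $\delta$ from $Z_i\setminus I$.
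So $\gamma_{j+1}$ meets $H$ late in the subsequence, a contradiction.

Now suppose that $U_0$ is chain reachable from $A_0$ in $K$, and take chains with $\varepsilon\to0$.
By the claim, $\gamma_{m-1}$ meets $H$ whenever $m\ge2$ and $\varepsilon$ is small.
Keep the last two segments of each chain, or the whole chain if $m\le1$.
A subsequence converges to a solution in $K$ that meets $I$ and ends in $U_0$.
This is impossible.

\emph{Part 2.}
If $\varphi$ is provable, then $Z_1$ misses $Q$ by assumption, so Part 1 applies with $K=Q$.
Conversely, choose $0<\varepsilon\le1$ such that no $\varepsilon$-chain near $Q$ starts within $\varepsilon$ of $A\cap Q$ and ends within $\varepsilon$ of $Q\setminus B$.
Let $L$ be a Lipschitz constant of $f$ on a ball that contains the $2$-neighborhood of $Q$.
Choose an integer $\ell\ge2L+2$ and a rational $\delta>0$ with $2^\ell\delta\le\varepsilon/4$.
On $[0,1]$, the polynomial $\rho(t)=\delta(1+t)^\ell$ satisfies $\delta\le\rho\le\varepsilon/4$ and $\rho'\ge L\rho+\delta$.

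Choose a finite set $G$ of rational points within $\delta$ of $Q$ such that every point of $Q$ is within $\delta/2$ of $G$.
For $p\in G$, let $\sigma_p$ be the solution from $p$.
Choose a rational $r_p\in(0,1]$ such that $\sigma_p$ stays within $\varepsilon$ of $Q$ on $[0,r_p]$, and either $r_p=1$ or $\dist(\sigma_p(r_p),Q)>\varepsilon/2$.
By $C^1$ approximation, there is a polynomial curve $w_p$ with rational coefficients such that $|w_p-\sigma_p|\le\delta/2$ and $|w_p'-f(w_p)|\le\delta$ on $[0,r_p]$.
Call $p$ \emph{active} if the last segment of some $\varepsilon$-chain near $Q$ from within $\varepsilon$ of $A\cap Q$ starts at $p$.
Define the semialgebraic set
\[
I=\bigcup_{p\text{ active}}\{x:|x-w_p(t)|\le\rho(t)\text{ for some }t\in[0,r_p]\}.
\]

Every point of $A\cap Q$ is within $\delta/2$ of some $p\in G$, which is then active.
So $A\cap Q\subseteq I$.
Every point of $I$ is within $\varepsilon$ of some $\sigma_p(t)$ with $p$ active, which is the end of such a chain.
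So $I\cap Q\subseteq B$.

Finally, let $x(s)$ be a solution in $Q$ with $|x(0)-w_p(t)|\le\rho(t)$ for an active $p$.
By Gr\"onwall's inequality, $|x(s)-w_p(t+s)|\le\rho(t+s)$ as long as $t+s\le r_p$.
If $t+s$ reaches $r_p$, then $\sigma_p(r_p)$ is within $\varepsilon/2$ of $x(s)\in Q$, so $r_p=1$.
Choose $\tilde p\in G$ within $\delta/2$ of $x(s)$.
Then $|\tilde p-\sigma_p(1)|\le\varepsilon$, so $\tilde p$ is active, and $|x(s)-w_{\tilde p}(0)|\le\rho(0)$.
Repeat the argument with $\tilde p$.
Each further complete repetition takes time $1$, so the whole solution stays in $I$.
Hence $I$ is an invariant, and Corollary~\ref{cor:safety} shows that $\varphi$ is provable.
\end{proof}

\end{document}
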